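\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\KK}{{\mathbb K}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\spr}{{\mathcal B}^{\chi}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}

\title[Frobenius neighborhoods of Springer fibers]{Line bundles on
Frobenius neighborhoods of Springer fibers and the representations
they afford}
\author{Claude}
\date{Autonomous unpublished manuscript}

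\begin{document}

\begin{abstract}
In every positive characteristic, we construct a canonical line bundle
on the Frobenius neighborhood of a Springer fiber. It attaches
representations of the Lie algebra and of the stabilizer to all closed
subschemes of the fiber. We determine where this line bundle is trivial,
which corrects and completes a theorem of Mirkovi\'c and Rumynin.
Their question whether all simple modules are geometric has a negative
answer, already for restricted modules in type $G_2$ and any $p\geq 11$.
\end{abstract}

\maketitle

Let $\g$ be the Lie algebra of a simply connected semisimple group $G$
over an algebraically closed field $\KK$ of characteristic $p>0$, and let
$\chi\in\g^\ast$ be nilpotent. Following an idea of Humphreys, Mirkovi\'c
and Rumynin \cite{mr} proposed to build $\g$-modules with $p$-character
$\chi$ from the Springer fiber $\spr$. Their main theorem
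\cite[4.3.2]{mr} puts such a module structure on the sections of a
$G$-equivariant line bundle $\FF_\lambda$ over the Frobenius neighborhood
$\widehat Z$. Here $Z$ has to lie in a $\chi$-nice subvariety, that is,
a smooth subvariety of $\spr$ subject to a splitting condition. They
expected a compatible action of the stabilizer of $\chi$
\cite[4.3.5]{mr}, and asked whether the construction generates all simple
modules \cite[5.1.2]{mr}.

Later Bezrukavnikov, Mirkovi\'c and Rumynin \cite{bmr} split the Azumaya
algebra of crystalline differential operators near $\spr$, under a
restriction on $p$, and described the derived category of modules.
Their theory supplies line bundles on Frobenius neighborhoods. It does
not say when these are the $\FF_\lambda$, or which simple modules they
afford.

Our goal is to find the exact scope of the construction. There are three
results.

First, all hypotheses on $Z$ can be dropped once $\FF_\lambda$ is twisted
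by a canonical torsion line bundle $\EE_\chi$ (Theorem~\ref{main}).
For every $p$ and every closed subscheme $Z$ of the scheme-theoretic
Springer fiber, $H^i(\widehat Z,\EE_\chi\otimes\FF_\lambda)$ is a module
with $p$-character $\chi$, and the stabilizer of $\chi$ and $Z$ acts on it
compatibly. For $p$ larger than the Coxeter number, the existence of such
a line bundle follows from \cite{bmr}, and equivariant splittings appear
in \cite{bm}. What we add here is the whole range of primes and a linear
action of the whole stabilizer.

Second, the twist can rarely be omitted (Theorem~\ref{criterion}).
Let $Z$ be connected and reduced, and exclude $p=2$ in types $B,C,F$ and
$p\leq 3$ in type $G_2$. Then $\g$ can act on $\FF_\lambda|_{\widehat Z}$
with $p$-character $\chi$ if and only if $Z\subseteq P/B\subseteq\spr$ for
a parabolic subgroup $P$. Theorem 4.3.2 of \cite{mr} therefore needs a
correction: as stated, it fails for $SL_4$ in every characteristic
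(Example~\ref{example}).

Third, we characterize the modules generated by the construction
(Proposition~\ref{endo}) and answer Question 5.1.2 of \cite{mr} in the
negative (Theorem~\ref{g2}). In type $G_2$ with $p\geq 11$, the restricted
simple module $L(3\omega_1+(p-4)\omega_2)$ is not geometric, even if higher
cohomology and twists by arbitrary coherent sheaves are allowed.

We indicate the methods. As in \cite{bmr}, the line bundle comes from the
weight $-\rho$ modulo $p$. In Section 1 we replace the theorem of Brown
and Gordon \cite{bg} used there by a degeneration to $\chi=0$, and in
Section 2 we construct the representations. Section 3 rests on the fact
that $\widehat Z$ has very few global functions. In Section 4 we observe
that geometric modules are acted on by the endomorphisms of Frobenius
direct images of line bundles. We study these direct images through baby
Verma modules, as Kaneda and Ye \cite{ky} did for the structure sheaf.
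Kaneda \cite{kan} found reducible multiplicity spaces in one such direct
image in type $G_2$. Our task is to find a simple module that is not a
multiplicity space for any line bundle. Section 5 contains complements.

\subsection{Notational conventions}

\subsubsection{Groups and enveloping algebras}
Fix a maximal torus $T$ in a Borel subgroup $B$, whose roots are negative.
Let $\Pi$ be the weight lattice, $W$ the Weyl group, $N=\dim G/B$, and
$\sigma=(p-1)\rho$. The Frobenius kernel of a group $H$ is $H_1$.
We write $U$ for the enveloping algebra of $\g$, $O$ for its $p$-center,
$U_\chi$ for the reduced enveloping algebra, and $u=U_0$.
The Steinberg module $\St=L(\sigma)$ is a simple projective $u$-module
of dimension $p^N$ \cite[II.3.18, II.10.2]{jan}.

\subsubsection{Flag variety}
A point $x$ of $\B=G/B$ has stabilizer $B_x$ with Lie algebra $\fb_x$.
The line bundle $\FF_\lambda$ has the fiber $\KK_\lambda$ at the base
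point. For a parabolic subgroup $P$, let $\B_P\subseteq\B$ be the variety
of Borel subgroups of $P$. That $\chi$ is nilpotent means that it vanishes
on some $\fb_x$. The Springer fiber $\spr$ is the scheme-theoretic fiber
over $\chi$ of the moment map $\pi:T^\ast\B\to\g^\ast$. It is also a closed
subscheme of $\B$, possibly not reduced. We put $Y=(\spr)^{(1)}$, and let
$S$ be the reduced stabilizer of $\chi$ in $G$.

\subsubsection{Frobenius neighborhoods} \label{nbhd}
The Frobenius morphism $F:\B\to\B^{(1)}$ is finite and flat of degree
$p^N$. For a closed subscheme $Z$ we put $\widehat Z=F^{-1}(Z^{(1)})$.
The Frobenius neighborhood of the base point of $G/P$ is $G_1/P_1$.
If $V$ is the unipotent radical of a parabolic opposite to $P$, then
$V\times\B_P$ is open in $\B$. So the action gives an isomorphism
$V_1\times\B_P\cong\widehat{\B_P}$.

\subsubsection{$\chi$-actions}
A {\em $\chi$-action} on an $\OO_{\widehat Z}$-module is an action of $\g$
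that satisfies the Leibniz rule and in which $y^p-y^{[p]}$ acts by
$\chi(y)^p$ for all $y\in\g$. In the language of \cite{mr}, it is a
$G^\chi$-equivariant structure with central charge $1$. Tensoring with
$\FF_\lambda$ takes $\chi$-actions to $\chi$-actions.

\section{Differential operators}

\subsection{The Azumaya algebra}

\subsubsection{} \label{azumaya}
Let $\DD_\lambda$ be the sheaf of crystalline differential operators on
$\FF_\lambda$. It is generated by $\OO_\B$ and $\g$. The following facts
hold for every $p$ \cite[Sections 1, 2]{bmr}.
The sheaf $\DD_\lambda$ is an Azumaya algebra of rank $p^{2N}$ on
$T^\ast\B^{(1)}$. It is locally free of rank $p^N$ over the functions on
$\B\times_{\B^{(1)}}T^\ast\B^{(1)}$. The algebra $O$ maps to its center by
pullback along $\pi^{(1)}$. Its restriction to the zero section is
${\mathcal E}nd(F_\ast\FF_\lambda)$.

We also use the equivariant isomorphism
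$F_\ast\FF_\sigma\cong\St\otimes\OO_{\B^{(1)}}$ of Andersen and Haboush
\cite[II.3.19]{jan}.

\subsubsection{Definition} \label{weight}
A $\chi$-action {\em has weight $\lambda$} if it comes from a
$\DD_\lambda$-module structure. Thus sheaves with a $\chi$-action of
weight $\lambda$ are the same as modules over $\DD_\lambda|_Y$.

\subsection{The Steinberg weight}

\subsubsection{Proposition} \label{steinberg}
There is a simple $U_\chi$-module $\St_\chi$ of dimension $p^N$ such that
the map $U\to\Gamma(\DD_\sigma)$ induces an isomorphism
$$\End(\St_\chi)\otimes\OO_Y\cong\DD_\sigma|_Y.$$

\subsubsection{Proof}
Let $\overline U$ be the image of $U$ in $\Gamma(\DD_\sigma)$. It is a
finite $G$-equivariant $O$-module. Denote its fiber at $\chi$ by
$\overline U_\chi$. A cocharacter of $T$ contracts $(\g/\fb)^\ast$ to $0$.
Hence the closure of every $G$-orbit in $T^\ast\B$ meets the zero section,
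and $0$ lies in the closure of $G\chi$.

The map $\overline U\otimes_O\OO_{T^\ast\B^{(1)}}\to\DD_\sigma$ is onto
along the zero section, because $u\to\End(\St)$ is onto. The support of its
cokernel is closed and $G$-stable, so it is empty.

Next we bound $\dim\overline U_0$. Since $\St$ is simple and projective,
$u=\End(\St)\times u\epsilon$ for a central idempotent $\epsilon$.
Let $O'$ be the completion of $O$ at $0$, and lift $\epsilon$ to an
idempotent $\epsilon'\in U\otimes_OO'$. The base change $X'$ of
$T^\ast\B^{(1)}$ to $O'$ is proper over $O'$, so its closed points lie on
the zero section. The image of $\epsilon'$ in $\Gamma(X',\DD_\sigma)$ is an
idempotent that vanishes in the fiber at every closed point. Therefore it
is zero. By flat base change, $\overline U\otimes_OO'$ embeds in
$\Gamma(X',\DD_\sigma)$. So $\epsilon$ maps to zero in $\overline U_0$, and
$\dim\overline U_0\leq p^{2N}$.

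By semicontinuity and equivariance, $\dim\overline U_\chi\leq p^{2N}$.
The surjection $\overline U_\chi\otimes\OO_Y\to\DD_\sigma|_Y$ onto a vector
bundle of rank $p^{2N}$ is thus an isomorphism. Looking at one point of
$Y$, we see that $\overline U_\chi$ is a matrix algebra. We let $\St_\chi$
be its simple module. $\Box$

\subsubsection{The line bundle $\EE_\chi$} \label{bundle}
By \ref{azumaya}, $\DD_\sigma|_Y$ is locally free of rank $p^N$ on
$\widehat{\spr}$. As a left module it is the sum of $p^N$ copies of
$\St_\chi\otimes\OO_Y$. So the latter is a line bundle on $\widehat{\spr}$.
We write this line bundle as $\EE_\chi\otimes\FF_\sigma$. This defines a
line bundle $\EE_\chi$ with a $\chi$-action of weight $0$, uniquely up to
isomorphism. Note that $\EE_0=\OO_\B$. Put
$$\MM_\lambda=F_\ast(\EE_\chi\otimes\FF_\lambda).$$
This is a $\DD_\lambda|_Y$-module, locally free of rank $p^N$ on $Y$.
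Hence $\DD_\lambda|_Y={\mathcal E}nd(\MM_\lambda)$.

For a point $x$ of $\spr$, evaluation at $x$ gives a map of
$U_\chi$-modules
\begin{equation} \label{fiber}
\MM_\lambda|_{F(x)}\longrightarrow\Hom_{\fb_x}(U_\chi,\KK_\lambda).
\end{equation}
Its kernel is a proper $\DD_\lambda$-submodule, hence zero. Both sides have
dimension $p^N$, so (\ref{fiber}) is an isomorphism.

\subsection{Stabilizer action}

\subsubsection{Proposition} \label{stab}
The action of $S$ on $\overline U_\chi=\End(\St_\chi)$ comes from a
rational representation $S\to SL(\St_\chi)$. The differential of this
representation is the action of $\Lie S\subseteq\g$.

\subsubsection{Proof}
Let $\widetilde S$ be the reduced subgroup of
$S\times_{PGL(\St_\chi)}SL(\St_\chi)$. It maps onto $S$. The kernel $K$ is
a central subgroup scheme contained in $\mu_{p^N}$.

A Borel subgroup $H$ of $S$ fixes a point $x$ of $\spr$, so
$H\subseteq B_x$. By (\ref{fiber}), we have
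$\St_\chi\cong\Hom_{\fb_x}(U_\chi,\KK_\sigma)$. On this space $H$ acts by
$(g\phi)(v)=g\cdot\phi(\mathrm{Ad}(g)^{-1}v)$. This action lifts the
projective one. Its differential sends $\phi$ to
$v\mapsto\phi(yv)-\phi([y,v])=\phi(vy)$, which is the given action of
$y\in\Lie H$. By the PBW theorem, a maximal torus of $H$ has the same
character on $\St_\chi$ as on $\St$. So $H$ acts with determinant $1$.

We obtain a subgroup $\widetilde H\subseteq\widetilde S$ that maps
isomorphically onto $H$. It contains a maximal torus of $\widetilde S$.
A central diagonalizable subgroup scheme of a smooth connected affine
group lies in every maximal torus, since the centralizer of that torus is
its product with a unipotent group. Thus $K\subseteq\widetilde H$, whence
$K=1$ and $\widetilde S\cong S$. The assertion about the differential has
been checked on each $\Lie H$, and these subalgebras cover $\Lie S$
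\cite[14.25]{bor}. $\Box$

\section{Equivariant line bundles and representations}

\subsection{Construction of representations}

\subsubsection{Theorem} \label{main}
Let $p$ be any prime, $\lambda$ a weight, and $Z$ a closed subscheme
of $\B$.
\begin{enumerate}
\item A line bundle on $\widehat Z$ with a $\chi$-action of weight
$\lambda$ exists if and only if $Z\subseteq\spr$. In this case
$\NN\mapsto\EE_\chi\otimes\FF_\lambda\otimes F^\ast\NN$ is a bijection from
$\Pic Z^{(1)}$ to the set of isomorphism classes of such line bundles.
\item If $Z\subseteq\spr$, then each
$H^i(\widehat Z,\EE_\chi\otimes\FF_\lambda)$ is a $U_\chi$-module,
compatibly with restriction to subschemes. If a closed subgroup
$S'\subseteq S$ preserves $Z$, then it is a module over the Harish-Chandra
pair $(S',\g)$.
\item The line bundle $\EE_\chi^{\otimes p^N}$ is trivial. The line bundle
$\EE_\chi$ is trivial on $\widehat{\B_P}$ whenever $\B_P\subseteq\spr$.
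\end{enumerate}

\subsubsection{Proof}
(1) A line bundle on $\widehat Z$ is a faithful $\OO_{Z^{(1)}}$-module,
while a $\DD_\lambda|_Y$-module is killed by the ideal of $Y$ in
$\B^{(1)}$. So $Z\subseteq\spr$ is necessary. By Morita theory,
$\NN\mapsto\MM_\lambda\otimes\NN$ is an equivalence from
$\OO_{Z^{(1)}}$-modules to $\DD_\lambda|_{Z^{(1)}}$-modules. We have
$\MM_\lambda\otimes\NN=
F_\ast(\EE_\chi\otimes\FF_\lambda\otimes F^\ast\NN)$.
Since $F$ is faithfully flat, $F^\ast\NN$ is invertible exactly when
$\NN$ is.

(2) The first assertion is clear. Let $S$ act diagonally on
$\St_\chi\otimes\OO_Y$, using Proposition~\ref{stab}. The isomorphism of
Proposition~\ref{steinberg} is $S$-equivariant, so this is an equivariant
$\DD_\sigma$-module. The algebra $\Lie S$ acts trivially on $\OO_Y$,
because $Y$ is a Frobenius twist. Hence the differential of the $S$-action
is the action of $\Lie S\subseteq\g$. These properties survive tensoring
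with $\FF_{\lambda-\sigma}$, restriction to $\widehat Z$ and to $S'$, and
passage to cohomology.

(3) Let $\mathrm{Nm}$ be the norm for $F:\widehat{\spr}\to Y$. Then
$$\det F_\ast(\EE_\chi\otimes\FF_\sigma)\cong
\mathrm{Nm}(\EE_\chi)\otimes\det F_\ast\FF_\sigma.$$
Both direct images are trivial bundles, so $\mathrm{Nm}(\EE_\chi)$ is
trivial. For a local function $f$ on $\B$ we have
$F^\ast\mathrm{Nm}(f)=f^{p^N}$, as $F$ is purely inseparable of degree
$p^N$. The same then holds on $\widehat{\spr}$. Therefore
$\EE_\chi^{\otimes p^N}\cong F^\ast\mathrm{Nm}(\EE_\chi)$ is trivial.

Finally, $\widehat{\B_P}$ is the product of $\B_P$ with a local finite
scheme, and $H^1(\B_P,\OO)=0$. So $\Pic\widehat{\B_P}$ embeds in the
torsion-free group $\Pic\B_P$. $\Box$

\section{Untwisted line bundles}

In this section we assume that $p$ exceeds the number of bonds between any
two nodes of the Dynkin diagram. This is no condition if $G$ is simply
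laced. It ensures that $[\g_\alpha,\g_\beta]=\g_{\alpha+\beta}$ whenever
$\alpha$, $\beta$ and $\alpha+\beta$ are roots.

\subsection{Functions on Frobenius neighborhoods}
Let $Z$ be a non-empty connected reduced closed subscheme of $\B$.
The groups $B_z$, $z\in Z$, generate a parabolic subgroup $P=P_Z$. It is
the smallest one with $Z\subseteq\B_P$. Put $\fp=\Lie P$.

\subsubsection{Lemma} \label{generate}
The subalgebras $\fb_z$, $z\in Z$, generate $\fp$.

\subsubsection{Proof}
A $T$-stable subalgebra containing $\fb$ is the sum of $\Lie T$ and of root
spaces. Its roots form a closed set, by the assumption on $p$. So it is the
Lie algebra of a parabolic subgroup containing $B$.

We may suppose that $Z$ contains the base point. Given $z\in Z$, apply this
remark with a maximal torus of $B\cap B_z$. It shows that $\fb$ and $\fb_z$
generate the Lie algebra of a parabolic subgroup $P(z)$ containing $B$ and
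$B_z$. Applied once more, it shows that all the $\Lie P(z)$ together
generate the Lie algebra of a parabolic subgroup containing every $B_z$.
This subalgebra contains $\fp$, and the reverse inclusion is clear. $\Box$

\subsubsection{Proposition} \label{functions}
Let $\fm$ be the maximal ideal of the local algebra
$A=\Gamma(\widehat Z,\OO)$. Then $\fp(A)\subseteq\fm$, and pullback from
$G/P$ identifies $A$ with $\OO(G_1/P_1)$. In particular,
$\dim A=p^{\dim G/P}$.

\subsubsection{Proof}
The elements $y\in\g$ with $y(A)\subseteq\fm$ form a Lie subalgebra.
For any $z\in Z$, the ideal $\fm$ consists of the functions vanishing at
$z$, and the vector fields from $\fb_z$ vanish at $z$. So this subalgebra
contains all $\fb_z$. By Lemma~\ref{generate} it contains $\fp$.

We get a map $A\to\Hom_\fp(u,\KK)$ that sends $f$ to
$v\mapsto v(f)\bmod\fm$. Its composition with $\OO(G_1/P_1)\to A$ is
bijective. Let $f$ be in its kernel. Then $f$ vanishes on
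$\widehat z=G_1/(B_z)_1$ for every $z\in Z$. In other words, $f$ is a
section of the vector bundle $F_\ast\OO_\B|_{Z^{(1)}}$ that is zero in
every fiber. Since $Z$ is reduced, $f=0$. $\Box$

\subsection{The criterion}

\subsubsection{Theorem} \label{criterion}
For a non-empty connected reduced closed subscheme $Z\subseteq\spr$, the
following are equivalent.
\begin{enumerate}
\item $\FF_\lambda|_{\widehat Z}$ admits a $\chi$-action for some
$\lambda$.
\item $\FF_\lambda|_{\widehat Z}$ admits a $\chi$-action for every
$\lambda$.
\item The line bundle $\EE_\chi|_{\widehat Z}$ is trivial.
\item $\chi$ vanishes on $\Lie P_Z$; that is,
$Z\subseteq\B_P\subseteq\spr$ for some parabolic subgroup $P$.
\end{enumerate}

\subsubsection{Proof}
Theorem~\ref{main}(3) gives (4)$\Rightarrow$(3), and
(3)$\Rightarrow$(2)$\Rightarrow$(1) are clear.

Assume (1). Tensoring with $\FF_{-\lambda}$, we get a $\chi$-action $\star$
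on $\OO_{\widehat Z}$. On $A$ it has the form
$y\star f=y(f)+(y\star 1)f$. By Proposition~\ref{functions}, it satisfies
$\fp\star\fm\subseteq\fm$. So $\fp$ acts on $A/\fm=\KK$ by a character $c$
with
$$c(y)^p-c(y^{[p]})=\chi(y)^p .$$
The space $[\fp,\fp]$ is spanned by those root vectors and coroots that it
contains. Such an element $y$ has $c(y)=0$ and $y^{[p]}\in\{0,y\}$.
Hence $\chi$ vanishes on $[\fp,\fp]$. It also vanishes on every $\fb_z$,
and $\fp=[\fp,\fp]+\sum_z\fb_z$ by Lemma~\ref{generate}. This proves (4).
$\Box$

\subsubsection{}
Some assumption on $p$ is needed. Let $G=Sp_4$, $p=2$, and let $\chi$ be
dual to the highest root vector in a Chevalley basis. Then $\chi$ kills
$[\g,\g]$ and is the $p$-character of a one-dimensional module, so (2)
always holds. But (4) fails for the union of the two Schubert lines.

\subsection{Nice subvarieties}
We now compare Theorem~\ref{criterion} with \cite[4.3.2]{mr}. The proof of
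the next lemma is the usual argument with Bruhat cells.

\subsubsection{Lemma} \label{nice}
Every smooth subvariety $X$ of $\spr$ is $\chi$-nice.

\subsubsection{Proof}
As $\chi$ vanishes on $\fb_x$ for $x\in X$, it defines a $1$-form on $X$.
By \cite[3.3.7]{mr}, $X$ is $\chi$-nice if this form is zero. We may assume
that $X$ is irreducible. Fix $x_0\in X$. A dense open subset of $X$ lies in
one orbit of $B_{x_0}$. The tangent space of this orbit at $x$ is
$(\fb_{x_0}+\fb_x)/\fb_x$, and $\chi$ kills it. So the form vanishes on a
dense open set, hence everywhere. $\Box$

\subsubsection{Example} \label{example}
Let $G=SL_4$ and let $p$ be arbitrary. Take $\chi(y)=\mathrm{tr}(ey)$,
where $e^2=0$ and $e$ has rank $2$. Let $X$ consist of the flags with
$$V_1\subseteq\ker e,\qquad V_3=e^{-1}(V_1).$$
Such a flag satisfies $eV_i\subseteq V_{i-1}$, so $X\subseteq\spr$.
The variety $X$ is a ${\mathbb P}^1$-bundle over ${\mathbb P}(\ker e)$.
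It is therefore smooth and $\chi$-nice. None of $V_1,V_2,V_3$ is constant
on $X$, so $P_X=G$. By Proposition~\ref{functions},
$\Gamma(\widehat X,\FF_0)=\KK$. Since $\mathfrak{sl}_4$ is perfect and
$\chi\neq0$, this space has no $U_\chi$-module structure at all.

This contradicts \cite[4.3.2]{mr}. The gap is in the last step of
\cite[4.2.4]{mr}, where the quotient of a trivial line bundle by a groupoid
is taken to be trivial.

\section{Geometric modules}

\subsection{Endomorphism algebras}

\subsubsection{Definition} \label{geometric}
Start with the $U_\chi$-modules $H^i(Y,\MM_\lambda\otimes\GG)$, where $\GG$
is a coherent sheaf on $Y$, and with the homomorphisms induced by morphisms
$\GG\to\GG'$. Form finite direct sums, kernels and cokernels, together with
the arrows that these operations induce, linear combinations and
compositions of arrows, and iterate. A module is {\em geometric} if it is
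isomorphic to one of the resulting objects.

The definition in \cite[5.1.1]{mr} is narrower. It uses only $i=0$, certain
sheaves $\GG=\OO_{Z^{(1)}}$, and restriction maps. For $\chi=0$ it needs no
correction by $\EE_\chi$. As there, the subcategory generated is not full.
For the full subcategory there would be nothing to ask, because every
simple module is the image of a homomorphism between two modules of the
form (\ref{fiber}).

\subsubsection{}
The finite-dimensional algebra $E_\lambda=\End_{\OO_Y}(\MM_\lambda)$ depends
only on $\lambda$ modulo $p\Pi$, since adding an element of $p\Pi$ twists
$\MM_\lambda$ by a line bundle. The action of $\g$ gives a homomorphism
$$U_\chi\longrightarrow E=\prod_{\lambda\in\Pi/p\Pi}E_\lambda .$$

\subsubsection{Proposition} \label{endo}
A finite-dimensional $U_\chi$-module is geometric if and only if it extends
to an $E$-module. In particular, a simple module is geometric if and only
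if it is the multiplicity space of an indecomposable direct summand of some
vector bundle $\MM_\lambda$.

\subsubsection{Proof}
The algebra $E$ acts on $H^i(Y,\MM_\lambda\otimes\GG)$ through $E_\lambda$,
and morphisms $\GG\to\GG'$ induce $E$-linear maps. So every step in
\ref{geometric} takes place among $E$-modules.

Conversely, a finite-dimensional $E_\lambda$-module is the cokernel of a
map $E_\lambda^a\to E_\lambda^b$. Now
$E_\lambda=H^0(Y,\MM_\lambda\otimes\MM_\lambda^\ast)$, and right
multiplications are induced by endomorphisms of $\MM_\lambda^\ast$. So the
module is geometric. Finally, the simple $E_\lambda$-modules are the
multiplicity spaces of the indecomposable summands of $\MM_\lambda$. $\Box$

\subsection{Projective modules in type $G_2$}
For the rest of this section, $G$ is of type $G_2$, $p\geq11$, and
$\chi=0$. Then $\MM_\lambda=F_\ast\FF_\lambda$ is the bundle on
$\B^{(1)}=G/G_1B$ associated with the baby Verma module
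$\nabla(\lambda)=\mathrm{ind}_B^{G_1B}\KK_\lambda$.

\subsubsection{Weights} \label{weights}
Write $(m,n)=m\omega_1+n\omega_2$. The simple roots are $\alpha_1=(2,-1)$,
which is short, and $\alpha_2=(-3,2)$. They span $\Pi$. The group
$W_a=W\ltimes\Pi$ is generated by the reflections
\begin{gather*}
s_0(m,n)=(1-m-3n,\,n),\\
s_1(m,n)=(-m,\,m+n),\qquad s_2(m,n)=(m+3n,\,-n).
\end{gather*}
For $x\in W_a$ put $\lambda_x=\sigma-p\,x(\rho/p)$. These are the weights
linked to $0$, one in each alcove. The alcoves of $\lambda_x$ and
$\lambda_{xs_i}$ are adjacent. For the translation $t_\xi$ by $\xi\in\Pi$
we have $\lambda_{t_\xi x}=\lambda_x-p\xi$. We need seven elements of
$W_a$:
$$
\begin{array}{c|l|l|l}
k & x_k & \nu_k=\lambda_{x_k} & \beta_k=x_k^{-1}(0)\\ \hline
0 & 1 & (p-2,\,p-2) & (0,0)\\
1 & s_0 & (3,\,p-2) & (1,0)\\
2 & s_0s_1 & (4,\,p-3) & (-1,1)\\
3 & s_0s_1s_2 & (4,\,p-4) & (2,-1)\\
4 & s_0s_1s_2s_1 & (3,\,p-4) & (-2,1)\\
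5 & s_0s_1s_2s_1s_2 & (0,\,p-3) & (1,-1)\\
6 & s_0s_1s_2s_1s_0 & (p-2,\,1) & (0,1)
\end{array}
$$
The weights $\nu_k$ are restricted. The roots $\beta_1,\ldots,\beta_5$ are
short, $\beta_6$ is long, and
\begin{equation} \label{betas}
\beta_1=\beta_2+\beta_3,\quad \beta_4=-\beta_3,\quad
\beta_5=-\beta_2,\quad \beta_6=2\beta_2+\beta_3 .
\end{equation}
Put $D_k=\{\beta_0,\ldots,\beta_k\}$ for $k\leq5$,
$D_6=D_4\cup\{\beta_6\}$, and $D_{-1}=\emptyset$. From (\ref{betas}) we see
that
\begin{equation} \label{diff}
\text{two distinct elements of $D_k$ differ by a root or twice a root.}
\end{equation}

A {\em step} is one of the following triples $(k,s,l)$:
$$(0,s_0,1),\ (1,s_1,2),\ (2,s_2,3),\ (3,s_1,4),\ (4,s_2,5),\ (4,s_0,6).$$
For each step, $x_l=x_ks$, $\nu_l<\nu_k$, and $sD_{k-1}=D_{k-1}$. Hence, as
multisets,
\begin{equation} \label{recursion}
D_k+sD_k=D_l+D_{k-1}.
\end{equation}
For the five steps with $k\geq1$ we also have
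$\lambda_{x_{k-1}s}>\nu_{k-1}$. The differences are $\alpha_1$, $\alpha_2$,
$\beta_2$, $\beta_6$ and $(p-5)\alpha_1$, respectively.

\subsubsection{Known facts} \label{facts}
Let $Q_k$ be the projective cover of the $G_1T$-module $L(\nu_k)$. It is
also the projective cover over $G_1$. For a projective $G_1T$-module $Q$ in
the linkage class of $0$, put
$m_Q(x)=\dim\Hom_{G_1T}(Q,\nabla(\lambda_x))$. We use the following
results.

(a) The composition factors of $\nabla(\lambda)$ have highest weights
linked to $\lambda$. We have $\ch Q=\sum_xm_Q(x)\ch\nabla(\lambda_x)$. The
functions $m_Q$ of the indecomposable $Q$ are linearly independent, by
unitriangularity of decomposition numbers \cite[II.9.15, II.11.4]{jan}.

(b) Each $Q_k$ extends to a $G$-module, because $p\geq 2h-2$, where $h=6$
is the Coxeter number \cite[II.11.11]{jan}. We fix these extensions.

(c) For $s\in\{s_0,s_1,s_2\}$, the wall-crossing functor $\Theta_s$ is
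exact and self-adjoint, and it commutes with restriction from $G$ to
$G_1T$. The module $\Theta_s\nabla(\lambda_x)$ has a filtration with the two
factors $\nabla(\lambda_x)$ and $\nabla(\lambda_{xs})$. The module $Q_0$ is
the translate of $\St$, and $m_{Q_0}$ is the characteristic function of $W$
\cite[II.9.22, II.11.10]{jan}.

(d) Let $\lambda_x$ and $\lambda_y$ be restricted weights in adjacent
alcoves, with $\lambda_{xs}>\lambda_x$ and $\lambda_{ys}<\lambda_y$. Then
$L(\lambda_y)$ is a composition factor of $\Theta_sL(\lambda_x)$.
Indeed, Lusztig's character formula holds for $G_2$ when $p\geq11$
(see \cite[II.8.22, II.D]{jan} and \cite[1.1]{kan}). By the multiplication
formula \cite[(2.3.a)]{kl}, the multiplicity in question is then a
Kazhdan-Lusztig coefficient $\mu$, and this coefficient is $1$ for adjacent
alcoves.

\subsubsection{Diagrams} \label{diagrams}
We say that a multiset $D$ in $\Pi$ is {\em the diagram} of $Q$ if $m_Q(x)$
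is the multiplicity of $x^{-1}(0)$ in $D$ for all $x$. A diagram exists
when $m_Q(wx)=m_Q(x)$ for all $w\in W$. Since
$\ch\nabla(\lambda_x)=e^{-p\,x(\rho/p)}\ch\St$, this means that $\ch Q$ is
$W$-invariant. So by (b) each $Q_k$ has a diagram $D_k'$, and it contains
$\beta_k$. By (c), $D_0'=D_0$; and if $Q$ has the diagram $D$, then
$\Theta_sQ$ is projective with the diagram $D+sD$.

Choose idempotents $e_k\in u$ with $ue_k\cong Q_k$. For $w\in W$, the direct
summand $e_k\MM_{\lambda_w}$ of $\MM_{\lambda_w}$ is isomorphic to
${\mathcal H}om_{G_1}(Q_k,\MM_{\lambda_w})$. This is the homogeneous bundle
on $\B^{(1)}$ with the fiber
$$N_k(w)=\Hom_{G_1}(Q_k,\nabla(\lambda_w)).$$
We untwist the Frobenius and regard $N_k(w)$ as a $B$-module. A weight $\xi$
occurs in it $m_{Q_k}(t_\xi w)$ times, and
$(t_\xi w)^{-1}(0)=-w^{-1}\xi$. So the multiset of weights of $N_k(w)$ is
$-wD_k'$.

For a simple root $\alpha$, let $B_\alpha\subseteq B$ be generated by $T$
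and the root subgroup of $-\alpha$. Let $f_\alpha$ be the corresponding root
vector. The {\em slope} of a non-zero $B_\alpha$-module is the mean of
$\langle\xi,\alpha^\vee\rangle$ over its weights $\xi$.

\subsubsection{Lemma} \label{slopes}
For fixed $k$, $w$ and $\alpha$, the slopes of the non-zero direct summands
of the $B_\alpha$-module $N_k(w)$ all lie in $[-1,0]$ or all lie in $[0,1]$.

\subsubsection{Proof}
Let $\ell\cong{\mathbb P}^1$ be the Schubert line of $\alpha$, and let
$n=\langle\lambda_w,\alpha^\vee\rangle$. By \ref{nbhd} and the equivariance
of $\FF_{\lambda_w}$, the restriction of $\MM_{\lambda_w}$ to $\ell^{(1)}$
is a sum of copies of
$$F_\ast\OO_\ell(n)\cong
\bigoplus_{i=0}^{p-1}\OO\bigl(\lfloor (n-i)/p\rfloor\bigr).$$
Since $|n-(p-1)|=|\langle w\rho,\alpha^\vee\rangle|\leq5$, these degrees lie
in $\{-1,0\}$ or in $\{0,1\}$. The restriction of $e_k\MM_{\lambda_w}$ to
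$\ell^{(1)}$ is the bundle associated with the $B_\alpha$-module $N_k(w)$.
So a summand of this module gives a summand of
$\MM_{\lambda_w}|_{\ell^{(1)}}$, whose degree divided by its rank is the
slope. The Krull-Schmidt theorem finishes the proof. $\Box$

\subsubsection{} \label{divided}
Suppose that $D_k'\subseteq D_k$. By (\ref{diff}), the divided powers
$f_\alpha^{(j)}$ vanish on $N_k(w)$ for $j\geq3$, while
$f_\alpha^{(2)}=f_\alpha^2/2$. So the action of $B_\alpha$ on $N_k(w)$ is
determined by $T$ and $f_\alpha$. The action of $B$ is determined by $T$,
$f_{\alpha_1}$ and $f_{\alpha_2}$.

The next lemma recovers seven of Jantzen's generic decomposition patterns
\cite{jan77} in our notation.

\subsubsection{Lemma} \label{patterns}
The diagram of $Q_k$ is $D_k$ for $0\leq k\leq6$.

\subsubsection{Proof}
Let $(k,s,l)$ be a step, and assume the lemma for $0,\ldots,k$.
By \ref{weights} and \ref{facts}(d), $L(\nu_k)$ is a composition factor of
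$\Theta_sL(\nu_l)$, and also of $\Theta_sL(\nu_{k-1})$ if $k\geq1$.
By adjointness,
$$\Theta_sQ_k\cong Q_l\oplus Q_{k-1}\oplus R$$
for a projective module $R$, where $Q_{-1}=0$. By (\ref{recursion}), the
diagrams of $Q_l$ and $R$ add up to $D_l$.

Suppose that $R\neq0$. Since $\beta_l\in D_l'$, the diagram of $R$ is a
subset of $D_k$. It is thus an integer combination of $D_0,\ldots,D_k$.
By \ref{facts}(a), $R$ is a direct sum of some of $Q_0,\ldots,Q_k$.
So its diagram contains $0$, and $0\notin D_l'$.

Choose $w$ such that $\alpha=-w\beta_l$ is a simple root. All weights of
$N_l(w)$ are roots. So $\alpha$ is a weight, while $0$ and $2\alpha$ are
not. By \ref{divided}, the weight space of $\alpha$ is a direct summand
over $B_\alpha$. It has slope $2$, contrary to Lemma~\ref{slopes}. Hence
$R=0$. $\Box$

\subsection{A simple module that is not geometric}

\subsubsection{Proposition} \label{summand}
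For every $w\in W$, the $B$-module $N_4(w)$ is isomorphic to a direct
summand of $N_3(w)\oplus N_5(w)\oplus N_6(w)$.

\subsubsection{Proof}
By Lemma~\ref{patterns}, all weight spaces of $N_k(w)$ are lines. We claim
that if $\xi$ and $\xi-\alpha$ are weights, with $\alpha$ simple, then
$f_\alpha$ is non-zero on the weight space of $\xi$. Otherwise, by
\ref{divided}, the weights $\xi+j\alpha$ with $j\geq0$ and those with $j<0$
would span two direct summands over $B_\alpha$. Their slopes would differ
by at least $2$, contrary to Lemma~\ref{slopes}.

Let $\eta(\beta)$ be the height of $-w\beta$. By (\ref{diff}), $\eta$ is
injective on $D_k$. Moreover, two weights of $N_k(w)$ differ by a simple
root exactly when their heights differ by $1$. A {\em run} of $D_k$ is a
maximal subset that $\eta$ maps onto a set of consecutive integers.
By \ref{divided}, $N_k(w)$ is the direct sum of $B$-submodules indexed by
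the runs of $D_k$. By the claim, the submodule of a run has a basis of
weight vectors in which each vector is sent to the next lower one by the
appropriate $f_\alpha$. So up to isomorphism it depends only on the run, and
not on $k$.

It remains to show that every run of $D_4$ is a run of $D_3$, $D_5$ or
$D_6$. The runs that do not contain $\beta_4$ are runs of $D_3$. Let $C$ be
the run that contains $\beta_4$. The positive short roots have heights
$1,2,3$. So $\eta(\beta_2)$, $\eta(\beta_3)$ and their sum have the absolute
values $1,2,3$ in some order. Replacing $\eta$ by $-\eta$ does not change
the runs. By (\ref{betas}), there are six cases:
$$
\begin{array}{c|c|c|r|r|c}
\eta(\beta_2),\eta(\beta_3) & \eta(D_4) & \eta(C) &
\eta(\beta_5) & \eta(\beta_6) & C\text{ is a run of}\\ \hline
2,\ 1 & -1,0,1,2,3 & [-1,3] & -2 & 5 & D_6\\
1,\ 2 & -2,0,1,2,3 & \{-2\} & -1 & 4 & D_6\\
3,\ -1 & -1,0,1,2,3 & [-1,3] & -3 & 5 & D_5,\ D_6\\
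-1,\ 3 & -3,-1,0,2,3 & \{-3\} & 1 & 1 & D_5,\ D_6\\
3,\ -2 & -2,0,1,2,3 & [0,3] & -3 & 4 & D_5\\
-2,\ 3 & -3,-2,0,1,3 & [-3,-2] & 2 & -1 & D_5
\end{array}
$$
This proves the proposition. $\Box$

\subsubsection{Theorem} \label{g2}
Let $G$ be of type $G_2$ and $p\geq11$. If a geometric $u$-module has the
composition factor $L(3,p-4)$, then it also has one of the composition
factors
$$L(4,p-4),\qquad L(0,p-3),\qquad L(p-2,1).$$
In particular, the simple module $L(3\omega_1+(p-4)\omega_2)$ is not
geometric.

\subsubsection{Proof}
If $\lambda$ is not linked to $0$, then $e_4\MM_\lambda=0$ by
\ref{facts}(a). Otherwise $\lambda$ is congruent modulo $p\Pi$ to
$\lambda_w$ for some $w\in W$. By Proposition~\ref{summand}, the vector
bundle $e_4\MM_\lambda$ is then isomorphic to a direct summand of
$e_3\MM_\lambda\oplus e_5\MM_\lambda\oplus e_6\MM_\lambda$. In both cases
$$e_4\in E_\lambda e_3E_\lambda+E_\lambda e_5E_\lambda+
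E_\lambda e_6E_\lambda .$$
Hence an $E$-module killed by $e_3$, $e_5$ and $e_6$ is killed by $e_4$.
A finite-dimensional $u$-module is killed by $e_k$ exactly when $L(\nu_k)$
is not among its composition factors. Now apply Proposition~\ref{endo}.
$\Box$

\section{Concluding remarks}

\subsection{More on geometric modules}

\subsubsection{Derived localization}
The algebra $E_\lambda$ also acts on the hypercohomology of
$\MM_\lambda\otimes\GG$ for any complex $\GG$ on $Y$. So the equivalences of
\cite{bmr} never match the simple module of Theorem~\ref{g2} with the direct
image of a complex on the zero section of $T^\ast\B^{(1)}$, whichever
weight $\lambda$ is used.

\subsubsection{Proposition} \label{curve}
If $p$ exceeds the Coxeter number and $\dim\spr\leq1$, then every simple
$U_\chi$-module is geometric in the sense of \ref{geometric}.

\subsubsection{Proof}
By \cite[3.4.1]{bmr}, the map $U\to\Gamma(\DD_\lambda)$ is onto and
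$H^1(\DD_\lambda)=0$. Write $\pi$ for $\pi^{(1)}$, and let $I\subseteq O$ be
the ideal of $\chi$. Near $\chi$ the functor $R^1\pi_\ast$ is right exact,
since the fiber has dimension at most $1$. As $I\DD_\lambda$ is a quotient
of a sum of copies of $\DD_\lambda$, the sheaf $R^1\pi_\ast(I\DD_\lambda)$
vanishes near $\chi$. Hence $U_\chi\to\Gamma(\DD_\lambda|_Y)=E_\lambda$ is
onto. Every simple module embeds in a module of the form (\ref{fiber}). It
is then an $E_\lambda$-submodule. $\Box$

\subsubsection{Small primes}
There is a second and simpler source of non-geometric modules, available
for every prime. Let $G=SL_p$ and let $\chi$ be regular nilpotent. Then $Y$
is finite, so each $E_\lambda$ is a matrix algebra of size $p^N$ over
$\OO(Y)$. Thus $p^N$ divides the dimension of every geometric module.

Smaller simple modules exist, because simple $\mathfrak{gl}_p$-modules need
not stay simple over $\mathfrak{sl}_p$ (see \cite{jan17}). Indeed, for a
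regular nilpotent $p$-character, a baby Verma module of $\mathfrak{gl}_p$
depends only on the linkage class of its weight \cite{fp}. The weights $0$
and $(1,\ldots,1)$ are linked modulo $p$. So the baby Verma module of weight
$0$, of dimension $p^N$, is isomorphic to its twist by the trace. Such an
isomorphism is a non-scalar $\mathfrak{sl}_p$-endomorphism.

\subsubsection{Question}
Are all simple modules geometric for $G=SL_n$ when $p>n$? Our arguments do
not decide this.

\subsection{Divisibility}

\subsubsection{}
Question 5.3.1 of \cite{mr} asks when $\dim\Gamma(\widehat X,\FF)$ is
divisible by $p^{\operatorname{codim}X}$. Let $X$ be a connected subvariety
of $\B$, let $\FF=\OO$, and let $p$ be as in Section 3. By
Proposition~\ref{functions}, the divisibility holds if and only if $X=\B_P$
for some parabolic subgroup $P$.

\subsubsection{}
Euler characteristics behave better. Let $Z\subseteq\spr$ be any closed
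subscheme. The Euler characteristic of
$\EE_\chi^{\otimes j}\otimes\FF_\lambda$ on $\widehat Z$ is a polynomial in
$j$. It is periodic by Theorem~\ref{main}(3), hence constant. So the Euler
characteristic of the untwisted bundle $\FF_\lambda|_{\widehat Z}$ is an
alternating sum of dimensions of $U_\chi$-modules. For very good $p$,
Premet's theorem \cite{pre} shows that it is divisible by
$p^{\frac12\dim G\chi}$.

\end{document}
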